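\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Tm}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{Biomixing by chemotaxis and the law of mass action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fertilization in a container stirred by an arbitrary incompressible flow. Sperm and eggs have separate densities, the reaction is quadratic, and only the sperm is chemotactic. When the attractant equilibrates instantly, we prove a sharp inequality showing that strong chemotaxis does as well as perfect stirring. It does not involve the flow, the container, the dimension or the diffusivities of the gametes. Our main result extends this inequality to the fully parabolic system, in which the flow also carries the attractant, with an error controlled by the mixing time of the attractant. For a suitable sensitivity, the fertilization time is then at most a constant times the sum of the chemical time and this mixing time, however slowly the gametes diffuse. This establishes the complementary roles of flow and chemotaxis suggested by Kiselev and Ryzhik. The error term cannot be dropped: we construct steady flows in which chemotaxis traps the sperm for an exponentially long time.
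\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Corals, sea urchins and abalones reproduce by releasing sperm and eggs into moving water. The two kinds of gametes start apart, and are brought together by the flow and by a chemical which the eggs emit and the sperm follows. Kiselev and Ryzhik \cite{KR1,KR2} began the rigorous study of this process. They proved that chemotaxis strongly enhances the reaction in a planar model with one self-attracting density, and Espejo and Suzuki \cite{ES} adapted the moment method to bounded domains. The effect of chemotaxis in the more realistic system with two densities was left open in \cite{KR1}. It was suggested there that in such a system the flow may work on large scales and chemotaxis on small ones.

Since then the two mechanisms have mostly been treated one at a time. Kiselev, Nazarov, Ryzhik and Yao \cite{KNRY} estimated the reaction half-time for two densities in the plane, with no flow, radial data, immobile eggs and an attractant that equilibrates instantly. One-dimensional and flux-limited versions are in \cite{GK,AKY}. He and Kiselev \cite{HK} treated two densities in a relaxation enhancing flow on the torus, with no chemotaxis. They bounded the reaction time, up to a logarithm, by the chemical time plus the dissipation times of the gametes, and left the complete system for future work. For the complete system there are results on global regularity and long time behavior \cite{EW,CKL}, and the search by a single agent in a shear flow is studied in \cite{GHK}. We do not know of an earlier theorem on reaction enhancement for two densities in which the flow carries the attractant.

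In this paper we consider the system
\begin{align}
\partial_t s+u\cdot\nabla s&=\kappa\Delta s-\chi\nabla\cdot(s\nabla c)-\epsilon se,\label{seq}\\
\partial_t e+u\cdot\nabla e&=\kappa'\Delta e-\epsilon se,\label{eeq}\\
\partial_t c+u\cdot\nabla c&=D\Delta c-\lambda c+e.\label{ceq}
\end{align}
Here $s$, $e$ and $c$ are the densities of sperm, eggs and attractant, $\kappa,D,\epsilon>0$ and $\kappa',\lambda\ge0$. Unless stated otherwise, $\chi>0$. The container $\Omega$ is a flat torus, as in \cite{HK}, or a smooth bounded domain, as in the tank experiments of \cite{ZR}. Its dimension is $d\ge2$. The flow $u(x,t)$ is smooth and divergence free, and is otherwise arbitrary. If there is a boundary, $u$ is tangent to it and we impose Neumann conditions (none on $e$ if $\kappa'=0$). We also consider the usual approximation for a fast attractant \cite{JL}, where \eqref{ceq} is replaced by
\begin{equation}\label{ell}
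-D\Delta c=e-\av e.
\end{equation}
Throughout, $\av f$ is the average of $f$ over $\Omega$ and $\|f\|_p=\av{|f|^p}^{1/p}$. The data $s_0,e_0,c_0$ are smooth, nonnegative and satisfy the boundary conditions, and $s_0,e_0\not\equiv0$. Both systems have unique global classical solutions (Appendix I), and $0\le e\le E:=\|e_0\|_\infty$.

The quantities of interest are
\[
m(t)=\av{s(\cdot,t)},\qquad n(t)=\av{e(\cdot,t)},\qquad y(t)=\int_0^t n(t')\,dt'.
\]
The first two are nonincreasing, start from values $m_0$ and $n_0$, and have a constant difference. The mean time at which an egg is fertilized is $T=y(\infty)/n_0$. The natural benchmark is a perfectly stirred container, which obeys the law of mass action $m'=n'=-\epsilon mn$. In that case $m=m_0\exp(-\epsilon y)$, and for $m_0>n_0$ the mean fertilization time equals
\[
T_{\rm mix}=\frac1{\epsilon n_0}\log\frac{m_0}{m_0-n_0}.
\]
We measure the chemotactic coupling by
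\[
\gamma=\frac\chi D\ \text{ for \eqref{ell}},\qquad\qquad \gamma=\frac{\chi}{D-\kappa}\ \text{ for \eqref{ceq} with }D>\kappa,
\]
and we set
\[
\theta=\min(1,\epsilon/\gamma),\qquad p=\frac1{1-\theta}\in(1,\infty],\qquad K=\frac{\|s_0\|_\infty}{m_0}.
\]
By interpolation, $\|s_0\|_p\le K^\theta m_0$. We begin with the simpler model.

\begin{theorem}\label{thmell}
Every solution of \eqref{seq}, \eqref{eeq}, \eqref{ell} satisfies
\begin{equation}\label{law}
m(t)\le\|s_0\|_p\exp\big(-\min(\gamma,\epsilon)\,y(t)\big),\qquad t\ge0.
\end{equation}
In particular, if $\gamma\ge\epsilon$ and $m_0>n_0$, then
\begin{equation}\label{Tlaw}
T\le T_{\rm mix}+\frac{\log K}{\gamma n_0}.
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1. Nothing here depends on $u$, $\Omega$, $d$, $\kappa$, $\kappa'$ or the position of the eggs. The rate constant $\min(\gamma,\epsilon)$ is optimal, and so is each term in \eqref{Tlaw}; see Proposition~\ref{sharp}.

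2. In a planar container of size $L$ with total egg mass $M$, the last term in \eqref{Tlaw} is of order $L^2\log K/(\gamma M)$. The scale $L^2/(\gamma M)$ is the one found in \cite{KNRY} for radial data in the whole plane without a flow.

3. Let $m_0=n_0$ and $k=\min(\gamma,\epsilon)$. Then $m=y'$, and integrating \eqref{law} gives
\[
n(t)\le \frac{y(t)}t\le\frac{\log(1+k\|s_0\|_p\,t)}{kt}.
\]
Without chemotaxis there is no decay rate uniform in $\Omega$: for $u=0$ and $\kappa=\kappa'$ the difference $s-e$ solves the heat equation, while $2n\ge\|s-e\|_1$. For random data and $d<4$ this segregation leads to the well known $t^{-d/4}$ law \cite{OZ,BL}. In the model \eqref{ell}, any positive $\chi$ rules out such slow decay.

\medskip

For the full system we need the mixing time of the attractant. Let $P_{t,t'}$ be the solution operator of $\partial_tf+u\cdot\nabla f=D\Delta f$ from time $t'$ to time $t$. Let $\tau=\tau(u,D)$ be the least number such that
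\[
\|P_{t+\tau,t}f\|_1\le\tfrac12\|f\|_1\qquad\text{for all $t\ge0$ and all $f$ with }\av f=0.
\]
One has $\tau\le C_\Omega/D$ for every flow, and a good mixer makes $\tau$ much smaller (Appendix II). Here and below $C_\Omega$ depends only on $\Omega$. Put $\Xi=1+\log(E/n_0)$ if $d=2$, and $\Xi=(E/n_0)^{1-2/d}$ if $d\ge3$. Our main result is the following.

\begin{theorem}\label{thmpar}
Let $D>\kappa$. Every solution of \eqref{seq}--\eqref{ceq} satisfies
\begin{equation}\label{lawpar}
m(t)\le\|s_0\|_p\big(\exp(-\gamma y(t))+\delta\big)^\theta,\qquad t\ge0,
\end{equation}
where
\begin{equation}\label{delta}
\delta=2\lambda\tau+\gamma\osc c_0+\gamma\min\Big(2E\tau,\ \frac{C_\Omega n_0\Xi}{D}\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thmpar}, the following hold.

a. Let $m_0\ge n_0$ and $0<\eta<1$. If $\gamma n_0\le\epsilon m_0$ and $\delta\le\eta/(2K)$, then $n(t_*)\le\eta n_0$, where
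\[
t_*=\frac{\log(2K/\eta)}{\eta\gamma n_0}.
\]
In particular, if $c_0$ is constant, $\lambda\tau\le\eta/(8K)$ and $\gamma=\min\big(\epsilon m_0/n_0,\ \eta/(8KE\tau)\big)$, then all but a fraction $\eta$ of the eggs are fertilized by the time
\begin{equation}\label{tstar}
t_*\le C(\eta,K,E/n_0)\Big(\frac1{\epsilon m_0}+\tau(u,D)\Big).
\end{equation}

b. Let $m_0>n_0$ and $\rho=\big((m_0-n_0)/\|s_0\|_p\big)^{1/\theta}$. If $\delta\le\rho/2$, then $T\le(\gamma n_0)^{-1}\log(2/\rho)$.
\end{corollary}

\noindent{\it Remarks.} 1. The bound \eqref{tstar} has the same form as the one in \cite{HK}, but the mixing times of the gametes have been replaced by that of the attractant. It is uniform as $\kappa,\kappa'\to0$.

2. Since $u$ is arbitrary, it may be a smooth solution of a fluid equation forced by the gametes, as in \cite{EW,CKL}.

3. At the end of Section~\ref{full} we give versions for the reaction $\epsilon(se)^{q/2}$ of \cite{KR1}, and for a cloud of eggs in ambient sperm in $\Rm^d$. We do not treat two clouds of finite mass in $\Rm^d$, where a flow can simply carry them apart.

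\medskip

The next theorem shows that flow and chemotaxis together can succeed when each of them alone fails.

\begin{theorem}\label{thmboth}
Consider \eqref{seq}--\eqref{ceq} on $\Tm^d=\Rm^d/\mathbb Z^d$ with $\lambda=0$ and $c_0=0$. Fix $s_0$ and $e_0$ with disjoint supports and $m_0\ge n_0$. Fix also $\epsilon>0$, $\eta\in(0,1)$ and $0<\gamma\le\epsilon m_0/n_0$, and let $t_*$ be as in Corollary~\ref{cor}. There is $D_0>0$ with the following property. If $D\le D_0$, if $\tau(u,D)\le\eta/(4K\gamma E)$, and if $\kappa,\kappa'\le\kappa_0(u,D)$, then for $\chi=\gamma(D-\kappa)$ we have
\[
n(t_*)\le\eta n_0 .
\]
If either $\chi$ or $u$ is replaced by zero and nothing else is changed, then $n(t_*)\ge(1-\eta)n_0$.
\end{theorem}

Flows with the required $\tau$ exist for every $D$ (Appendix II). After rescaling $x$, small $D$ at fixed $\gamma$ is the same as a large container.

In view of Theorem~\ref{thmell}, one might expect that the restriction on $\delta$ is technical, and that strong chemotaxis always helps. This is false.

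\begin{theorem}\label{thmtrap}
Consider \eqref{seq}--\eqref{ceq} on $\Tm^2$ with $\kappa'=\lambda=0$. Fix $D$, $\chi$ and $e_0$, and let $c_*$ solve $-D\Delta c_*=e_0-n_0$. Suppose that $Q$ is a closed square, disjoint from $\supp e_0$, on which
\begin{equation}\label{trapcond}
\chi|\nabla c_*|^2>n_0.
\end{equation}
Then there are a smooth steady divergence free flow $u$, a smooth $c_0\ge0$, a finite union of discs $\Sigma\subset Q$ with $|\Sigma|\ge|Q|/100$, and constants $C,a,\kappa_0>0$ such that
\begin{equation}\label{trapbd}
n_0-n(t)\le Cm_0\,t\exp(-a/\kappa),\qquad t\ge0,
\end{equation}
for all $\kappa\le\kappa_0$, all $\epsilon>0$ and all $s_0$ supported in $\Sigma$. Moreover, $\|\nabla c_0-\nabla c_*\|_\infty$ can be made arbitrarily small.
\end{theorem}

\noindent{\it Remarks.} 1. If $e_0$ vanishes on an open set, then $\Delta c_*\ne0$ there, so \eqref{trapcond} holds on some square for all large $\chi$.

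2. Take $m_0>n_0$, keep the flow and the data of Theorem~\ref{thmtrap}, and lower $\chi$ sufficiently. By Corollary~\ref{cor}b, $T$ is then bounded as $\kappa\to0$. Thus a higher sensitivity can turn a bounded fertilization time into an exponentially long one. The flow depends on the higher value of $\chi$; we do not address the limit $\chi\to\infty$ in a fixed flow.

3. The theorem also implies that, for $d=2$ and $\lambda=0$, the size of the error in \eqref{lawpar} is optimal up to a logarithm. See the end of Section~\ref{trap}.

\medskip

The mechanism behind the upper bounds is a balance of volume. In the model \eqref{ell}, the total velocity of the sperm has divergence $\gamma(n-e)$, whatever the flow is. Sperm that avoids the eggs therefore spreads over an exponentially growing volume, and the container has no room for it. In the full system $\Delta c$ is no longer determined by $e$, and we have no pointwise bound on it that is uniform in $u$. We get around this with an exponential of $c$, chosen so that both $u$ and $\Delta c$ cancel. It yields a pointwise \emph{lower} bound for an auxiliary density. This bounds from below the amount that reacts, and conservation of mass then gives the \emph{upper} bound that we need.

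\section{The case of a single mechanism}\label{single}

In this section we show that separated gametes react slowly if either chemotaxis or the flow is missing. The following lemma will also be used in Sections~\ref{inst} and \ref{trap}. We write $D_t=\partial_t+u\cdot\nabla$.

\begin{lemma}\label{test}
Let $\Omega=\Tm^d$, and let $\zeta(x,t)$ be smooth with $0\le\zeta\le1$. Assume that $\zeta(\cdot,0)$ equals $0$ on $\supp s_0$ and $1$ on $\supp e_0$. Then, in either model,
\[
n_0-n(t)\le\int_0^t\Big(\av{s(D_t\zeta+\chi\nabla c\cdot\nabla\zeta+\kappa\Delta\zeta)}-\av{e(D_t\zeta+\kappa'\Delta\zeta)}\Big)\,dt'.
\]
\end{lemma}

\begin{proof}
By \eqref{seq}, \eqref{eeq} and integration by parts, the integrand equals
\[
\frac d{dt}\av{s\zeta+e(1-\zeta)}+\epsilon\av{se}.
\]
The quantity $\av{s\zeta+e(1-\zeta)}$ is nonnegative and vanishes at $t=0$, and $\epsilon\av{se}=-n'$.
\end{proof}

\begin{proposition}\label{alone}
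Consider \eqref{seq}--\eqref{ceq} on $\Tm^d$ with $\lambda=0$, $c_0=0$, and data $s_0,e_0$ with disjoint supports.

a. If $\chi=0$, then $n_0-n(t)\le C(u,t,s_0,e_0)(\kappa+\kappa')$.

b. If $u=0$, then $n_0-n(t)\le C(s_0,e_0)\big((\kappa+\kappa')t+\chi D^{-1/2}t^{3/2}\big)$.
\end{proposition}

\begin{proof}
Fix $\zeta(\cdot,0)$ as in Lemma~\ref{test} and let $D_t\zeta=0$. Then $\zeta$ is smooth and does not depend on the diffusivities, which gives part a. In part b, $\zeta$ does not depend on time. The gradient bound for the heat kernel gives
\[
\|\nabla c(\cdot,t)\|_\infty\le CE\int_0^t(Dr)^{-1/2}\,dr\le CE(t/D)^{1/2},
\]
and the claim follows from the lemma.
\end{proof}

\section{Reaction enhancement: an instantaneous attractant}\label{inst}

Fix a solution of either model and define the linear operator
\[
\cL f=\partial_tf+u\cdot\nabla f-\kappa\Delta f+\chi\nabla\cdot(f\nabla c).
\]
Its coefficients are bounded on finite time intervals, so the comparison principle applies. All auxiliary functions below satisfy the Neumann condition, and hence $\av{\cL f}=\frac d{dt}\av f$. For $f>0$ we have
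\begin{equation}\label{log}
\frac{\cL f}f=(D_t+\chi\nabla c\cdot\nabla-\kappa\Delta)\log f-\kappa|\nabla\log f|^2+\chi\Delta c.
\end{equation}
The sperm density solves $(\cL+\epsilon e)s=0$. We compare it with the positive solution $S$ of
\begin{equation}\label{S}
(\cL+\gamma e)S=0,\qquad S(x,0)=1.
\end{equation}

\begin{lemma}\label{holder}
In either model, $m(t)\le\|s_0\|_p\av{S(\cdot,t)}^\theta$.
\end{lemma}

\begin{proof}
If $\gamma\le\epsilon$, then $\theta=1$, and $s\le\|s_0\|_\infty S$ by comparison. Let $\gamma>\epsilon$, so that $\theta\gamma=\epsilon$. For $\sigma>0$, let $F>0$ solve $\cL F=0$ with $F(\cdot,0)=(s_0+\sigma)^p$, and put $G=F^{1-\theta}S^\theta$. By \eqref{log},
\[
\frac{\cL G}G=(1-\theta)\frac{\cL F}F+\theta\frac{\cL S}S+\kappa\theta(1-\theta)\Big|\nabla\log\frac FS\Big|^2\ge-\epsilon e.
\]
Since $G(\cdot,0)=s_0+\sigma$, we get $s\le G$. The mean of $F$ is conserved, so H\"older's inequality gives
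\[
m\le\av F^{1-\theta}\av S^\theta=\|s_0+\sigma\|_p\av S^\theta.
\]
Now let $\sigma\to0$.
\end{proof}

A related balance between chemotaxis and reaction appears in the $L^p$ estimates of Chae, Kang and Lee \cite{CKL}. They observed that for the parabolic-elliptic model in $\Rm^d$ the norms of $s$ do not grow if $\gamma\le\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thmell}]
By \eqref{ell}, $\chi\Delta c=\gamma(n-e)$. Therefore \eqref{S} has the spatially constant solution $S=\exp(-\gamma y(t))$. As $\theta\gamma=\min(\gamma,\epsilon)$, Lemma~\ref{holder} gives \eqref{law}. If $\gamma\ge\epsilon$ and $m_0>n_0$, then
\[
m_0-n_0\le m(t)\le K^{\epsilon/\gamma}m_0\exp(-\epsilon y(t)).
\]
Taking logarithms and letting $t\to\infty$, we obtain \eqref{Tlaw}.
\end{proof}

For constant data $T=T_{\rm mix}$, and if also $\gamma\ge\epsilon$, then \eqref{law} is an equality. The remaining claims of optimality are contained in the next statement.

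\begin{proposition}\label{sharp}
Consider \eqref{seq}, \eqref{eeq}, \eqref{ell} on $\Tm^d$ with $u=0$ and $\kappa'=0$. Fix $m_0>n_0$, $\gamma$ and $\epsilon$.

a. If $\gamma\le\epsilon$ and $s_0\equiv m_0$, the supremum of $T$ over $e_0$ and $\kappa$ equals $(\gamma n_0)^{-1}\log\frac{m_0}{m_0-n_0}$, which is the bound given by \eqref{law}.

b. For $K>1$, the supremum of $T$ over $e_0$, $\kappa$ and $s_0\le Km_0$ is at least $(\gamma n_0)^{-1}\log K$.
\end{proposition}

\begin{proof}
Take even data that depend on one coordinate $x\in\Rm/\mathbb Z$, with $e_0$ supported in $[-a,a]$ and $a$ small. The solution has the same properties. Hence $\chi c_x=\gamma n(t)(x-\frac12)$ on $[a,1-a]$.

a. The function $z=s\exp(\gamma y)/m_0$ solves
\[
z_t+\chi c_xz_x=\kappa z_{xx}-(\epsilon-\gamma)ez,\qquad z(x,0)=1.
\]
On $[-\frac12,\frac12]$, let $\zeta$ be smooth and nondecreasing in $|x|$, equal to $0$ for $|x|\le a$ and to $1$ for $|x|\ge2a$. Then $c_x\zeta'\le0$ and $e\zeta=0$, so $\zeta-\kappa t\|\zeta''\|_\infty$ is a subsolution. It follows that for $t\le t_1$
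\[
y'=m-(m_0-n_0)\ge\big(1-4a-\kappa t_1\|\zeta''\|_\infty\big)m_0\exp(-\gamma y)-(m_0-n_0).
\]
Compare $y$ with the solution of the corresponding ODE, and let $\kappa\to0$, $a\to0$ and $t_1\to\infty$, in this order.

b. Let $1/K<v<v'<1-2a$, and choose $s_0\le Km_0$ supported in $|x-\frac12|\le v/2$. Let $\zeta_0$ be smooth and nondecreasing, equal to $0$ on $[0,v/2]$ and to $1$ on $[v'/2,\infty)$. Put $\zeta=\zeta_0\big(|x-\frac12|\exp(-\gamma n_0t)\big)$ for $0\le x\le1$. Up to the time
\[
t_1=\frac1{\gamma n_0}\log\frac{1-2a}{v'}
\]
we have $\zeta=1$ on $\supp e_0$. Also $\zeta_t+\chi c_x\zeta_x\le0$, because $n\le n_0$. Lemma~\ref{test} gives $n(t_1)\ge n_0-O(\kappa)$, and so $T\ge t_1-O(\kappa)$. It remains to let $\kappa\to0$, $a\to0$ and $v'\to1/K$.
\end{proof}

\section{Reaction enhancement: the full system}\label{full}

We now turn to \eqref{seq}--\eqref{ceq}, where $\chi=\gamma(D-\kappa)$. Let $\bar c(t)$ solve $\bar c'=-\lambda\bar c+n$ with $\bar c(0)=\min c_0$, and put $\varphi=c-\bar c$. Then
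\begin{equation}\label{phi}
D_t\varphi=D\Delta\varphi-\lambda\varphi+e-n,\qquad 0\le\varphi(x,0)\le\osc c_0.
\end{equation}
The next lemma is the key step. No derivative of $c$ appears in its conclusion.

\begin{lemma}\label{key}
The solution of \eqref{S} satisfies
\begin{equation}\label{keybd}
\av{S(\cdot,t)}\le\exp(-\gamma y(t))+\gamma\int_0^t\exp(-\gamma y)\av{(\gamma e+\lambda)\varphi_+}\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Set $h=\exp(-\gamma(\varphi+y))$. Then $\nabla\log h=-\gamma\nabla c$ and $D_t\log h=-\gamma(D\Delta c-\lambda\varphi+e)$. By \eqref{log},
\[
\frac{\cL h}h=(\chi-\gamma D+\gamma\kappa)\Delta c-(\gamma\chi+\gamma^2\kappa)|\nabla c|^2-\gamma e+\gamma\lambda\varphi.
\]
The first bracket vanishes by the definition of $\gamma$, and the second equals $\gamma^2D$. Therefore
\begin{equation}\label{sub}
(\cL+\gamma e)h=\big(\gamma\lambda\varphi-\gamma^2D|\nabla c|^2\big)h\le g:=\gamma\lambda\varphi_+\exp(-\gamma y).
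\end{equation}
Let $\widetilde S$ solve $(\cL+\gamma e)\widetilde S=g$ with $\widetilde S(\cdot,0)=1$. Since $g\ge0$ and $h(\cdot,0)\le1$, comparison gives both $\widetilde S\ge S$ and $\widetilde S\ge h$. Integrating the equation for $\widetilde S$, we find
\[
\av{S(\cdot,t)}\le\av{\widetilde S(\cdot,t)}=1-\int_0^t\av{\gamma e\widetilde S-g}\,dt'\le1-\gamma\int_0^t\av{eh}\,dt'+\int_0^t\av g\,dt'.
\]
Finally, $h\ge\exp(-\gamma y)(1-\gamma\varphi_+)$, and
\begin{equation}\label{clock}
\gamma\int_0^tn\exp(-\gamma y)\,dt'=1-\exp(-\gamma y(t)).
\end{equation}
Substituting these into the previous line gives \eqref{keybd}.
\end{proof}

Exponential weights in $c$ are a familiar tool in the existence theory for chemotaxis systems; see, for instance, \cite{CPZ}. There they serve to bound the density from above, while here $h$ bounds it from below.

\begin{proof}[Proof of Theorem~\ref{thmpar}]
By Lemmas~\ref{holder} and \ref{key}, it suffices to show that the last term in \eqref{keybd} does not exceed $\delta$. By \eqref{phi}, $\varphi=\varphi_0+\psi$, where $0\le\varphi_0\le\exp(-\lambda t)\osc c_0$ and
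\[
\psi(\cdot,t)=\int_0^t\exp(-\lambda(t-t'))P_{t,t'}\big(e(\cdot,t')-n(t')\big)\,dt'.
\]
Thus $\varphi_+\le\varphi_0+\psi_+$. The contribution of $\varphi_0$ is at most
\[
\gamma\osc c_0\int_0^\infty(\gamma n+\lambda)\exp(-\gamma y-\lambda t)\,dt\le\gamma\osc c_0.
\]
The function $\psi$ has mean zero, $\|e-n\|_1\le2n$, and $P_{t,t'}$ is a contraction in $L^1$. So the definition of $\tau$ gives
\[
\av{\psi_+(\cdot,t)}=\tfrac12\|\psi(\cdot,t)\|_1\le\int_0^t2^{-\lfloor(t-t')/\tau\rfloor}n(t')\,dt'.
\]
Now $y(t)\ge y(t')$ for $t\ge t'$, and $\int_0^\infty2^{-\lfloor r/\tau\rfloor}dr=2\tau$. Fubini's theorem and \eqref{clock} yield
\[
\gamma\int_0^\infty\exp(-\gamma y)\av{\psi_+}\,dt\le2\tau\gamma\int_0^\infty n\exp(-\gamma y)\,dt'\le2\tau.
\]
Hence the contribution of $\lambda\psi_+$ is at most $2\lambda\tau$, and that of $\gamma e\psi_+$ is at most $2\gamma E\tau$.

By \eqref{clock}, the contribution of $\gamma e\psi_+$ is also at most $\gamma\sup\psi_+$. The maximum principle and Lemma~\ref{nash} below give
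\[
\psi\le\int_0^\infty\min\Big(E,\ 2C_\Omega n_0(Dr)^{-d/2}\exp(-Dr/C_\Omega)\Big)\,dr.
\]
Splitting this integral at $Dr=(n_0/E)^{2/d}\le1$, we bound it by $C_\Omega n_0\Xi/D$, with a new constant $C_\Omega$. This proves \eqref{lawpar}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
a. The assumptions imply $n_0/m_0\le\theta\le1$. Suppose that $n(t)>\eta n_0$. By Bernoulli's inequality,
\[
m(t)>m_0-(1-\eta)n_0\ge m_0\big(1-\theta(1-\eta)\big)\ge m_0\eta^\theta.
\]
Since $\|s_0\|_p\le K^\theta m_0$, \eqref{lawpar} gives $\exp(-\gamma y(t))>\eta/K-\delta\ge\eta/(2K)$. As $y(t)\ge\eta n_0t$, this forces $t<t_*$. For the particular choice of $\gamma$ we have $\delta\le2\lambda\tau+2\gamma E\tau\le\eta/(2K)$, and \eqref{tstar} follows from the formula for $t_*$.

b. Since $m\ge m_0-n_0$, \eqref{lawpar} gives $\exp(-\gamma y(t))\ge\rho-\delta\ge\rho/2$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmboth}]
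We take $\kappa_0<D$. The first claim is Corollary~\ref{cor}a, because $\delta\le2\gamma E\tau\le\eta/(2K)$. The time $t_*$ does not depend on $D$, $u$, $\kappa$ or $\kappa'$, and $\chi D^{-1/2}\le\gamma D^{1/2}$. Choose $D_0$ so that the chemotactic term in Proposition~\ref{alone}b is at most $\eta n_0/2$ at $t=t_*$. Then choose $\kappa_0$ so that the same holds for the terms containing $\kappa+\kappa'$ in both parts of that proposition.
\end{proof}

\noindent{\it Remarks.} 1. Consider a classical solution with the reaction $\epsilon(se)^{q/2}$, $q>2$. Fix $a>0$ and put $\epsilon_a=\epsilon a^{q/2-1}$. Since $\epsilon z^{q/2}\ge\epsilon_a(z-a)$ for $z\ge0$, we have $s\le s_a+w$. Here $(\cL+\epsilon_ae)s_a=0$ with data $s_0$, and $\cL w=\epsilon_aa$ with zero data. Lemma~\ref{holder} applies to $s_a$. The estimates of $S$ used no property of the eggs except $0\le e\le E$ and $n\le n_0$. So \eqref{law} and \eqref{lawpar} hold with $\epsilon_a$ in place of $\epsilon$, and with $\epsilon a^{q/2}t$ added on the right.

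2. Consider a classical solution in $\Rm^d$, $d\ge3$, that is bounded together with the coefficients of $\cL$ on finite time intervals. Let $\lambda=0$, $c_0=0$, $\gamma\ge\epsilon$, $s_0\ge\sigma>0$ and $M=\int e_0\,dx<\infty$. The computation leading to \eqref{sub} gives $(\cL+\epsilon e)\exp(-\gamma c)\le0$, so $s\ge\sigma\exp(-\gamma c)$. The bound $\|P_{t+r,t}\|_{L^1\to L^\infty}\le C_d(Dr)^{-d/2}$ of \cite[Lemma 2.1]{KR1} implies $c\le c_1:=C_d'D^{-1}M^{2/d}E^{1-2/d}$. Hence the egg mass decays exponentially with rate at least $\epsilon\sigma\exp(-\gamma c_1)$, in every flow.

\section{Trapping by the flow}\label{trap}

Here we prove Theorem~\ref{thmtrap}. A vortex combined with a uniform drift produces closed orbits, as Stommel \cite{St} observed for sinking plankton. We use vortices so small that they hardly change $\nabla c$. They do change $\Delta c$ by an amount of order one, and under \eqref{trapcond} they reverse its sign. The closed orbits then become inward spirals. The proof uses two classical devices, an averaging corrector and an exponential barrier for small noise (see \cite{FW}).

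Divide $Q$ into equal squares of side $4\ell$ with centers $x_j$, and put $G_j=\nabla c_*(x_j)$. Write $\xi=x-x_j$, $\xi^\perp=(-\xi_2,\xi_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Fix $\omega\in C_c^\infty(B_2)$ with $\omega=1$ on $B_1$. Define $u=\nabla^\perp\Psi$, where
\[
\Psi=\omega(\xi/\ell)\Big(\frac{|\xi|^2}{2\ell}+\chi G_j^\perp\cdot\xi\Big)\quad\text{in }B_{2\ell}(x_j),
\]
and $\Psi=0$ outside these discs. Then
\begin{equation}\label{ucore}
u=\xi^\perp/\ell-\chi G_j\quad\text{in }B_\ell(x_j).
\end{equation}
Let $c_\ell$ be the smooth solution of
\[
-D\Delta c_\ell+u\cdot\nabla c_\ell=e_0-n_0,\qquad \min c_\ell=0.
\]
It exists by the Lax--Milgram lemma, because the right side has mean zero. In the next two lemmas the constants do not depend on $\ell$ or $j$.

\begin{lemma}\label{close}
For small $\ell$ we have $\|\nabla c_\ell-\nabla c_*\|_\infty\le C\ell^{3/4}$ and $\|\nabla^2c_\ell\|_\infty\le C\ell^{-1/4}$.
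\end{lemma}

\begin{proof}
By construction $|\Psi|\le C\ell$, $|u|\le C$ and $|\nabla u|\le C/\ell$. The difference $v=c_\ell-c_*$ solves
\[
D\Delta v=u\cdot\nabla c_\ell=-\nabla\cdot(\Psi\nabla^\perp c_\ell).
\]
The Calder\'on--Zygmund estimate for the second form gives $\|\nabla v\|_8\le C\ell(1+\|\nabla v\|_8)$, so $\|\nabla v\|_8\le C\ell$. The first form then gives $\|\nabla^2v\|_8\le C$. By the Gagliardo--Nirenberg inequality,
\[
\|\nabla v\|_\infty\le C\|\nabla v\|_8^{3/4}\|\nabla^2v\|_8^{1/4}\le C\ell^{3/4}.
\]
Also $\|\nabla c_\ell\|_{C^{1/4}}\le C$ by Morrey's inequality, and $\|u\|_{C^{1/4}}\le C\ell^{-1/4}$ by interpolation. The Schauder estimate gives $\|\nabla^2v\|_\infty\le C\ell^{-1/4}$.
\end{proof}

Let $b=u+\chi\nabla c_\ell$, let $(r,\alpha)$ be polar coordinates around $x_j$, and let $A_j=\{\ell/4\le r\le\ell\}$.

\begin{lemma}\label{lyap}
There is $a_0>0$ such that for small $\ell$ each $A_j$ carries a smooth function $W$ with $|W-r|\le C\ell^{7/4}$ and $b\cdot\nabla W\le-a_0\ell$.
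\end{lemma}

\begin{proof}
By \eqref{ucore}, in $B_\ell(x_j)$ we have $b=\xi^\perp/\ell+\beta$ with $\beta=\chi(\nabla c_\ell-G_j)$. Lemma~\ref{close} gives $|\beta|\le C\ell^{3/4}$ and $|\nabla\beta|\le C\ell^{-1/4}$ there. Let $\beta_r=\beta\cdot\xi/r$, and let $\bar\beta(r)$ be its average over $\alpha$. Since $e_0=0$ on $Q$, the divergence theorem gives
\begin{align*}
\bar\beta(r)&=\frac\chi{2\pi r}\int_{B_r(x_j)}\Delta c_\ell\,dx=\frac\chi{2\pi rD}\int_{B_r(x_j)}(n_0+u\cdot\nabla c_\ell)\,dx\\
&=\frac{\chi r}{2D}\Big(n_0-\chi|G_j|^2+O(\ell^{3/4})\Big).
\end{align*}
In the last step we replaced $\nabla c_\ell$ by $G_j$, and used \eqref{ucore} and the fact that $\xi^\perp$ has mean zero on the disc. By \eqref{trapcond} and compactness of $Q$, there is $a_0>0$ such that $\bar\beta\le-2a_0\ell$ on $A_j$ for small $\ell$. Define
\[
W=r-\ell\int_0^\alpha\big(\beta_r(r,\alpha')-\bar\beta(r)\big)\,d\alpha'.
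\]
This function is periodic in $\alpha$. On $A_j$ it satisfies $|W-r|\le C\ell^{7/4}$ and $|\nabla(W-r)|\le C\ell^{3/4}$. Since $\xi^\perp\cdot\nabla=\partial_\alpha$, we get
\[
b\cdot\nabla W=-(\beta_r-\bar\beta)+\beta_r+\beta\cdot\nabla(W-r)\le-2a_0\ell+C\ell^{3/2}.
\]
For small $\ell$ this is at most $-a_0\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtrap}]
Fix $\ell$ so small that both lemmas apply and $|W-r|<\ell/4$. Take $c_0=c_\ell$; by Lemma~\ref{close}, $\nabla c_0$ is as close to $\nabla c_*$ as we wish. Let $\Sigma$ be the union of the closed discs of radius $\ell/4$ around the points $x_j$, so that $|\Sigma|=\pi|Q|/256$. From now on constants may depend on $\ell$, but not on $\kappa$, $\epsilon$, $s_0$ or $t$. Put $a_1=a_0\ell/3$.

We first control the change of the attractant. The flow vanishes near $\supp e_0$ and $\kappa'=0$, so $e=e_0\exp(-\epsilon\int_0^ts\,dt')$. Hence $0\le e\le e_0$ and $\|e-e_0\|_4\le E^{3/4}(n_0-n)^{1/4}$. The function $w=c-c_\ell-n_0t$ solves
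\[
D_tw=D\Delta w+e-e_0,\qquad w(\cdot,0)=0.
\]
For our fixed smooth steady flow,
\[
\|\nabla P_{t+r,t}f\|_\infty\le Cr^{-3/4}\exp(-r/C)\|f\|_4.
\]
For $r\le2$ this is the standard parabolic smoothing estimate. For $r>2$ it follows from that estimate and Lemma~\ref{nash}, applied to $f-\av f$. By Duhamel's formula and the monotonicity of $n$, we get $\|\nabla w(\cdot,t)\|_\infty\le C(n_0-n(t))^{1/4}$. Consequently, there is $\eta\in(0,n_0)$ such that
\begin{equation}\label{inward}
(u+\chi\nabla c)\cdot\nabla W\le-2a_1\ \text{ on every }A_j,\quad\text{as long as }n_0-n(t)\le\eta.
\end{equation}

Next we build the barrier. Fix $\ell/2<z_1<z_2<3\ell/4$. Take $\vartheta\in C_c^\infty((\ell/2,3\ell/4))$, $\vartheta\ge0$, which equals $1$ on $[z_1,z_2]$ and is nonincreasing on $[z_1,\infty)$. Let $\mu=a_1/(\kappa\max|\nabla W|^2)$, with the maximum taken over all the annuli, and put
\[
F(z)=\frac1Z\int_{-\infty}^z\vartheta(z')\exp(\mu z')\,dz',\qquad Z=\int_{\Rm}\vartheta(z')\exp(\mu z')\,dz'.
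\]
Then $Z\ge\frac12(z_2-z_1)\exp(\mu(z_1+z_2)/2)$, and $\vartheta'$ can be positive only to the left of $z_1$. So $F'\ge0$, and for some $a>0$
\[
F''\le\mu F'+C\exp(-\mu(z_2-z_1)/2)=\mu F'+C\exp(-a/\kappa).
\]
Let $\zeta=F(W)$ on each $A_j$, $\zeta=0$ on $\Sigma$, and $\zeta=1$ elsewhere. This function is smooth, because $W<\ell/2$ on the inner boundary of $A_j$ and $W>3\ell/4$ on the outer one. Choose $\kappa_0\le1$ with $\kappa_0\max|\Delta W|\le a_1$. While \eqref{inward} holds, we have on $A_j$
\begin{align*}
(u+\chi\nabla c)\cdot\nabla\zeta+\kappa\Delta\zeta&\le F'(W)\big(-2a_1+\kappa\Delta W+\kappa\mu|\nabla W|^2\big)+C\exp(-a/\kappa)\\
&\le C\exp(-a/\kappa).
\end{align*}
Outside the annuli, and in particular on the support of $e$, all derivatives of $\zeta$ vanish. Lemma~\ref{test} now gives \eqref{trapbd} up to the first time at which $n_0-n=\eta$. If this time is finite, the right side of \eqref{trapbd} is at least $\eta$ from then on. Multiplying $C$ by $n_0/\eta$, we obtain \eqref{trapbd} for all $t$.
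\end{proof}

Let us now check that the error in Theorem~\ref{thmpar} has nearly the right size. Take $D=n_0=\epsilon=1$ and $\chi$ small, so that $\gamma<1$ for small $\kappa$. Let $e_0\le CR^{-2}$ be radial and supported in a small disc $B_R$. By Newton's theorem, $|\nabla c_*(x)|=(2\pi|x|)^{-1}+O(1)$ for $R<|x|<5R$. Hence \eqref{trapcond} holds on a square $Q$ of side $R$ if $R^2$ is a small fixed multiple of $\chi$. With $u$ and $c_0$ from Theorem~\ref{thmtrap}, both $\osc c_0$ and $\Xi$ are $O(|\log\chi|)$, so that $\delta\le C\chi|\log\chi|$. On the other hand, we can choose $s_0$ with $\|s_0\|_\infty=1$ and $m_0\ge|Q|/200\ge\chi/C$. As $\kappa\to0$, we have $m(t)\to m_0$ and $y(t)\to t$ for every $t$. Thus \eqref{lawpar} would be false with $\delta$ replaced by a sufficiently small multiple of $\chi$.

\section{Appendix I: Global existence of classical solutions}

Global regularity for closely related systems is proved in \cite{EW,CKL}. We indicate the standard argument in our setting, using the linear theory in \cite{Lieb}.

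Fix $t_1>0$ and a continuous function $\sigma\ge0$ on $\overline\Omega\times[0,t_1]$. Solve \eqref{eeq} with $\sigma$ in place of $s$, along the characteristics if $\kappa'=0$. Then $0\le e\le E$. Next solve \eqref{ceq} or \eqref{ell}, with the normalization $\av c=0$ in the second case. The $L^q$ estimates with $q>d+2$ bound $\|\nabla c\|_\infty$ independently of $\sigma$. Finally, solve \eqref{seq}, which is now a linear equation in divergence form with bounded coefficients and zero flux at the boundary. Its solution $s\ge0$ is bounded in a H\"older space, again independently of $\sigma$. The map $\sigma\mapsto s$ is continuous in the uniform norm and has precompact range, so it has a fixed point by Schauder's theorem. For the fixed point $e$ is H\"older continuous. The Schauder estimates, applied to $c$ and then to $s$, show that the solution is classical up to $t=0$.

For the differences $\hat s,\hat e,\hat c$ of two solutions, the energy estimates on $[0,t_1]$ give
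\begin{gather*}
\frac d{dt}\big(\|\hat s\|_2^2+\|\hat e\|_2^2\big)\le C\big(\|\hat s\|_2^2+\|\hat e\|_2^2+\|\nabla\hat c\|_2^2\big),\\
\int_0^t\|\nabla\hat c\|_2^2\,dt'\le C\int_0^t\|\hat e\|_2^2\,dt'.
\end{gather*}
Uniqueness follows from Gronwall's lemma.

\section{Appendix II: The Nash estimate in a container}

We used the following version of \cite[Lemma 2.1]{KR1}. The argument goes back to Nash \cite{Nash}.

\begin{lemma}\label{nash}
For every flow $u$, all $t\ge0$, $r>0$, and all $f$ with $\av f=0$,
\[
\|P_{t+r,t}f\|_\infty\le C_\Omega(Dr)^{-d/2}\exp(-Dr/C_\Omega)\|f\|_1.
\]
In particular, $\tau(u,D)\le C_\Omega/D$, with a possibly larger constant.
\end{lemma}

\begin{proof}
A solution $w$ with data $f$ has mean zero, and satisfies $\|w\|_1\le\|f\|_1$ and $\frac d{dt}\|w\|_2^2=-2D\|\nabla w\|_2^2$. For functions of mean zero we have the Nash inequality
\[
\|w\|_2^{1+2/d}\le C_\Omega\|w\|_1^{2/d}\|\nabla w\|_2 .
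\]
Solving the resulting differential inequality, we get $\|P_{t+r,t}f\|_2\le C_\Omega(Dr)^{-d/4}\|f\|_1$. The adjoint equation has the same form, so by duality $\|P_{t+r,t}f\|_\infty\le C_\Omega(Dr)^{-d/4}\|f\|_2$. The Poincar\'e inequality gives $\|P_{t+r,t}f\|_2\le\exp(-Dr/C_\Omega)\|f\|_2$. Apply the $L^1$--$L^2$, $L^2$--$L^2$ and $L^2$--$L^\infty$ bounds on consecutive thirds of $[t,t+r]$.
\end{proof}

Finally, we recall why $\tau$ can be made as small as we like. A steady flow $v$ is called relaxation enhancing \cite{CKRZ} if, for $u=Av$ and every $r>0$, the norm $N_A(r)$ of $P_{r,0}$ on mean zero functions in $L^2$ tends to zero as $A\to\infty$. By \cite{CKRZ}, smooth weakly mixing flows, which exist on $\Tm^d$ for all $d\ge2$, have this property. The proof above gives
\[
\|P_{2r,0}f\|_1\le C_\Omega(Dr)^{-d/4}N_A(r)\|f\|_1
\]
when $\av f=0$. Hence $\tau(Av,D)\le2r$ for all large $A$.

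\end{document}
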